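\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}

\title[On formality in fibrations]{On formality in fibrations: a short proof of a theorem of Amann and Kapovitch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amann and Kapovitch showed that if the fiber of a fibration is formal and elliptic and its rational cohomology has no derivations of negative degree, then the total space is formal exactly when the base is, and the projection is then a formal map. We give a short proof without obstruction theory, filtered models or $A_\infty$-structures. A Sullivan model of the total space splits as a module over a model of the base. Formality descends because it is detected by a derivation, which can be composed with the resulting retraction. It ascends because the same splitting yields generators on which a quasi-isomorphism to cohomology can be written down.
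\end{abstract}

\maketitle

\section*{Introduction}

The theorem treated in this article has its origin in Riemannian geometry. A positive quaternion K\"ahler manifold is the base of an $\s^2$-bundle whose total space is a compact K\"ahler manifold. By \cite{DGMS75} this total space is \emph{formal}, so that its rational homotopy type can be recovered from its cohomology algebra. To draw the same conclusion for the base, one needs an answer to a topological question.

\begin{ques}
Along which fibrations does formality descend from the total space to the base, and along which does it ascend?
\end{ques}

A simply-connected space is \emph{elliptic} if its rational homotopy and its rational cohomology both have finite total dimension. Our purpose is to give a short proof of the following answer, which is the main theorem of \cite{AK12}.

\begin{main}[Amann--Kapovitch]\label{A}
Consider a fibration
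\[
F\hookrightarrow E\xrightarrow{f}B
\]
in which all three spaces are simply-connected and of finite type. Assume that $F$ is formal and elliptic and that $H^*(F;\qq)$ has no non-zero derivation of negative degree. Then the formality of $E$ is equivalent to that of $B$. When the two spaces are formal, $f$ is a formal map.
\end{main}

The condition on derivations is the one which Halperin's conjecture predicts for elliptic spaces of positive Euler characteristic. We need it only to know that the fibration is \emph{totally non-cohomologous to zero} (TNCZ), meaning that $H^*(E;\qq)\to H^*(F;\qq)$ is onto. What we prove is therefore the following.

\begin{main}\label{B}
Let $F\hookrightarrow E\xrightarrow{f}B$ be a TNCZ fibration of simply-connected spaces of finite type.
\begin{enumerate}[\upshape (i)]
\item If $E$ is formal, then so is $B$.
\item If $B$ is formal and $F$ is formal and elliptic, then $E$ and $f$ are formal.
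\end{enumerate}
\end{main}

These statements are known, and the contribution of this article is their proof. The formality of $E$ in (ii) is due to Lupton \cite[Proposition 3.2]{Lup98}. Descent is the harder direction. Amann and Kapovitch obtain it, for the fibers of Theorem~\ref{A}, from relative filtered models: they remove the obstructions of Halperin and Stasheff \cite{HS79} one at a time, using a spectral sequence of derivation complexes.

Milivojevi\'c, Stelzig and Zoller \cite{MSZ23} later found the principle behind descent. They show that formality passes from the target to the source of any morphism of $A_\infty$-algebras with a bimodule homotopy retraction, and this contains (i). They remove the higher operations by an explicit induction on arity, and return to commutative algebras by a comparison theorem (see \cite{Sah17}). Emprin \cite[Theorem 3.4]{Emp26} reproves and extends their result by means of Kaledin classes and spectral sequences of deformation complexes. Closest in idea to our argument is the proof of the analogue for differential graded Lie algebras by Manetti and Rossetti \cite[Theorem 1.1]{MR26}. They use a module splitting to show that the class of the Euler derivation survives all pages of a Chevalley--Eilenberg spectral sequence, and then invoke Manetti's theorem \cite[Theorem 3.3]{Man15} that such survival implies formality.

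We keep the retraction and the Euler derivation, but apply them directly to cochains. A Sullivan algebra of finite type is formal if and only if it has a derivation which commutes with the differential and acts on $H^n$ as multiplication by $n$. This is the infinitesimal form of Sullivan's criterion by grading automorphisms \cite[Theorem 12.7]{Sul77}, and we prove it in full by linear algebra. Now let $A\subseteq C$ be models of $B$ and $E$, let $r\colon C\to A$ be a retraction of differential $A$-modules, and let $\theta$ be such a derivation of $C$. Then
\[
r\circ\theta|_A
\]
is such a derivation of $A$, and (i) follows. An automorphism would not do here, because $r$ need not be multiplicative. A derivation does, because each term of the Leibniz rule has one factor in $A$. This single composition takes the place of the obstruction theory in the earlier proofs.

Our proof of (ii) aims at the same kind of normal form for the model of the fibration as Thomas \cite{Tho81} and Lupton \cite{Lup98} do. We read it off from the splitting which produced $r$. This replaces the inductions in \cite{Lup98} and gives the formality of $f$ at the same time. Apart from textbook material, the only result we quote in proving Theorems \ref{A} and \ref{B} is the description of formal elliptic spaces by F\'elix and Halperin \cite{FH82}. It concerns the fiber alone, it is also an input to \cite{Lup98} and \cite{AK12}, and we do not need it for descent.

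The geometric application of \cite{AK12} follows as it does there.

\begin{maincor}[Amann--Kapovitch]\label{C}
Positive quaternion K\"ahler manifolds and their twistor projections are formal.
\end{maincor}

\medskip
\noindent\textbf{Structure of the article.}
Section \ref{sec1} records the geometric facts behind Corollary \ref{C}. Section \ref{sec2} sets up the models and establishes the formality criterion and the splitting. The results above are proved in Section \ref{sec3}. Section \ref{sec4} recalls examples which show what the hypotheses are needed for.

\medskip
\noindent\textbf{Throughout, spaces are simply-connected and have finite-dimensional rational cohomology in each degree. Coefficients are rational. A commutative differential graded algebra (cdga) is non-negatively graded, equal to $\qq$ in degree zero, and finite-dimensional in each degree. We write $|c|$ for the degree of a homogeneous element $c$.}

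\section{Positive Quaternion K\"ahler Manifolds}\label{sec1}

A complete connected Riemannian manifold $M^{4n}$ is \emph{positive quaternion K\"ahler} if its holonomy group lies in $\Sp(n)\Sp(1)$ and its scalar curvature is positive. For $n=1$ the metric is also assumed to be self-dual and Einstein. Such a manifold is compact and simply-connected. It carries the \emph{twistor fibration}
\[
\s^2\hookrightarrow T\to M,
\]
whose total space $T$ is a compact K\"ahler manifold; see \cite{Sal82}. The homotopy sequence shows that $T$ is simply-connected, and $T$ is formal by \cite{DGMS75}. These facts are used for Corollary~\ref{C} only.

\section{Rational Homotopy Theory}\label{sec2}

\subsection{Formal spaces and formal maps}

Our reference for Sullivan models is \cite[Sections 12, 14 and 15]{FHT01}. A Sullivan algebra is free as a graded commutative algebra, and its generators can be well-ordered so that the differential of each one is a polynomial in its predecessors.

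A cdga $C$ is \emph{formal} if quasi-isomorphisms connect it to $(H(C),0)$, and a space is formal if its Sullivan models are. By a \emph{formality morphism} we mean a morphism of cdga's
\[
m\colon C\to (H(C),0)\qquad\text{with } m(z)=[z]\text{ for every cocycle } z.
\]
A Sullivan algebra is formal if and only if it has a formality morphism. Indeed, the lifting property of Sullivan algebras turns a chain of quasi-isomorphisms into a single one, which we then compose with a suitable automorphism of $H(C)$.

As in \cite{AK12}, a map $f\colon E\to B$ is \emph{formal} if the minimal models $M_B$ and $M_E$ have formality morphisms $m_B$ and $m_E$ such that $m_E\circ\hat f$ is homotopic to $f^*\circ m_B$. Here $\hat f\colon M_B\to M_E$ is a Sullivan representative of $f$, and the cohomology of a model is identified with that of the space.

\subsection{Euler derivations}

\begin{defi}
An \emph{Euler derivation} of a cdga $C$ is a derivation $\theta\colon C\to C$ of degree zero which commutes with $d$ and induces multiplication by $n$ on $H^n(C)$ for every $n$.
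\end{defi}

The second half of the next proof is the classical argument that purity of weights implies formality; see \cite{Del80}, \cite{Sul77} and the survey \cite{EH24}.

\begin{lemma}\label{euler}
A Sullivan algebra $C$ is formal if and only if it has an Euler derivation.
\end{lemma}

\begin{proof}
Let $m$ be a formality morphism. It suffices to construct a derivation $\theta$ of degree zero with
\begin{equation}\label{eq1}
d\theta(c)=\theta(dc)\qquad\text{and}\qquad m\theta(c)=|c|\,m(c).
\end{equation}
By the Leibniz rule, these identities need only be arranged on generators. Let $v$ be a generator. Suppose that $\theta$ is defined, with values in $C$, and satisfies \eqref{eq1} on the subalgebra generated by the predecessors of $v$. Then $\theta(dv)$ is a cocycle whose class is $m\theta(dv)=(|v|+1)\,m(dv)=0$. So $\theta(dv)=du$ for some $u$. Adding a cocycle $z$ to $u$ changes $m(u)$ by $[z]$, so we may assume that $m(u)=|v|\,m(v)$. Set $\theta(v)=u$.

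Conversely, let $\theta$ be an Euler derivation. For $k\in\zz$ consider the generalized eigenspace $C_k=\bigcup_N\ker(\theta-k)^N$, a subcomplex of $C$. The sum of the $C_k$ is direct. We have $1\in C_0$ and $C_kC_l\subseteq C_{k+l}$, because
\[
(\theta-k-l)^N(ab)=\sum_j\binom Nj\,(\theta-k)^j(a)\cdot(\theta-l)^{N-j}(b).
\]
As $C$ is finite-dimensional in each degree, $C_k$ has the complementary subcomplex $\bigcap_N\im(\theta-k)^N$, on which $\theta-k$ is invertible. Hence $H(C_k)$ maps isomorphically onto the generalized $k$-eigenspace of $\theta$ in $H(C)$, which is $H^k(C)$. In particular, $C_k$ has cohomology in degree $k$ only. With upper indices denoting degrees, it follows that
\[
S=\bigoplus_k\Bigl(C_k^{<k}\oplus\bigl(C_k^k\cap\ker d\bigr)\Bigr)
\]
is a sub-cdga whose inclusion in $C$ is a quasi-isomorphism. Define $S\to (H(C),0)$ to be zero on each $C_k^{<k}$ and $z\mapsto[z]$ on each $C_k^k\cap\ker d$. This map is a quasi-isomorphism of complexes. It is multiplicative because $\bigoplus_kC_k^{<k}$ is an ideal of the algebra $S$. Thus $C$ is formal.
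\end{proof}

\subsection{Models of fibrations}\label{models}

Let $F\hookrightarrow E\xrightarrow{f}B$ be a fibration and let $A$ be the minimal model of $B$. By \cite[Section 15(a)]{FHT01} the fibration is modelled by
\[
(A,d)\xrightarrow{\ i\ }C=(A\otimes\Lambda W,d)\xrightarrow{\ p\ }\bar C=(\Lambda W,\bar d).
\]
Here $C$ is a Sullivan model of $E$ and $\bar C$ is the minimal model of $F$. The inclusion $i$ represents $f$. The projection $p$, whose kernel is $A^+C$, represents the inclusion of the fiber.

Every degree-preserving $A$-linear map $g\colon C\to C$ with $pg=p$ is bijective, whether or not it commutes with $d$. Indeed, $(g-\id)^N$ takes values in $(A^+)^NC$, so $g-\id$ is nilpotent in each degree. We use two instances of this remark.
\begin{enumerate}[(a)]
\item If $p$ maps a graded subspace $L\subseteq C$ isomorphically onto $\bar C$, then multiplication $A\otimes L\to C$ is bijective.
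\item If we add to each member of a homogeneous basis of $W$ an element of $A^+C$ of the same degree, we again obtain free generators of the graded algebra $C$ over $A$.
\end{enumerate}
A change of generators as in (b) affects neither the cdga $C$ nor the maps $i$ and $p$.

\subsection{Models of TNCZ fibrations}

The next two lemmas are standard (for the first, compare \cite{Bla56} and \cite{Mei82}; the second is a cochain version of the Leray--Hirsch theorem). We include their proofs.

\begin{lemma}\label{tncz}
If $H^*(F)$ has no non-zero derivation of negative degree, then the fibration is TNCZ.
\end{lemma}

\begin{proof}
Let $n\ge2$, and suppose that the differentials $d_2,\dots,d_{n-1}$ of the Serre spectral sequence vanish, so that its $n$-th page is $H^*(B)\otimes H^*(F)$. Write $d_n(1\otimes u)=\sum_jb_j\otimes\delta_j(u)$, where $(b_j)$ is a basis of $H^n(B)$. Each $\delta_j$ is a derivation of $H^*(F)$ of degree $1-n$, hence zero. Since $d_n$ also vanishes on $H^*(B)\otimes1$, we get $d_n=0$. So the spectral sequence degenerates and $H^*(E)\to H^*(F)$ is onto.
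\end{proof}

For a TNCZ fibration there is a graded subspace $P\subseteq C$ which consists of cocycles and which $z\mapsto[pz]$ maps isomorphically onto $H(\bar C)$. Note that $P^0=\qq$.

\begin{lemma}\label{split}
For any such $P$ there is an acyclic subcomplex $K\subseteq C$ such that multiplication is an isomorphism of differential $A$-modules
\[
(A\otimes P)\oplus(A\otimes K)\xrightarrow{\ \cong\ }C.
\]
The tensor products on the left are the ordinary tensor products of complexes.
\end{lemma}

\begin{proof}
Choose a graded subspace $U\subseteq C$ which $p$ maps isomorphically onto a complement of the cocycles in $\bar C$. Then $\bar d$ is injective on $pU$, and $\bar C=pP\oplus pU\oplus\bar d(pU)$. So $K=U\oplus dU$ is acyclic, and $p$ maps $P\oplus K$ isomorphically onto $\bar C$. Multiplication is bijective by (a), and it is a chain map by the Leibniz rule.
\end{proof}

\subsection{Formal elliptic spaces}

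The following theorem says that the bigraded model of a formal elliptic space has generators in lower degrees $0$ and $1$ only. This is also the form in which it is used in \cite[Section 3]{Lup98} and \cite[Section 3]{AK12}.

\begin{theo}[F\'elix--Halperin \cite{FH82}]\label{FH}
The minimal model of a formal elliptic space can be written as $(\Lambda X\otimes\Lambda Y,\bar d)$, where $\bar dX=0$, $\bar dY\subseteq\Lambda X$, and every cohomology class has a representative in $\Lambda X$.
\end{theo}

\section{Proof of the main results}\label{sec3}

We keep the notation $A\xrightarrow{i}C\xrightarrow{p}\bar C$ of Section \ref{models}.

\begin{proof}[\textsc{Proof of Theorem \ref{B}}\,{\upshape(i)}]
By Lemma \ref{split}, $A=A\otimes P^0$ is a direct summand of the differential $A$-module $C$. Let $r\colon C\to A$ be the projection. It is left $A$-linear, and hence right $A$-linear by graded commutativity.

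Since $E$ is formal, $C$ has an Euler derivation $\theta$ by Lemma \ref{euler}. The map $r\theta|_A\colon A\to A$ commutes with $d$. It is a derivation, since for $a,b\in A$ we have
\[
r\theta(ab)=r\bigl(\theta(a)\,b+a\,\theta(b)\bigr)=r\theta(a)\cdot b+a\cdot r\theta(b).
\]
If $a\in A^n$ is a cocycle, then $\theta(a)=na+dc$ for some $c\in C$, and so $r\theta(a)=na+d(rc)$. Thus $r\theta|_A$ is an Euler derivation of $A$, and $B$ is formal by Lemma \ref{euler}.
\end{proof}

\begin{proof}[\textsc{Proof of Theorem \ref{B}}\,{\upshape(ii)}]
Write $\bar C=\Lambda X\otimes\Lambda Y$ as in Theorem \ref{FH}, so that $C=A\otimes\Lambda X\otimes\Lambda Y$ as a graded algebra. Let $x$ and $y$ run through homogeneous bases of $X$ and $Y$. We change generators twice, using (b).

As $p$ and $p^*$ are onto, for each $x$ there are a cocycle $z\in C$ and an element $u\in C$ with $pz=x+\bar d(pu)$. Replacing $x$ by $z-du$, we may assume that $dX=0$ in $C$. Then the subalgebra
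\[
R=(A\cap\ker d)\otimes\Lambda X\subseteq C
\]
consists of cocycles. Since $\Lambda X$ maps onto $H(\bar C)$, we can apply Lemma \ref{split} with $P\subseteq\Lambda X$. This gives decompositions of complexes
\[
C=(A\otimes P)\oplus(A\otimes K),\qquad A^+C=(A^+\otimes P)\oplus(A^+\otimes K).
\]
In both, the second summand is acyclic and the cocycles of the first summand lie in $R$. Hence
\begin{equation}\label{eq2}
C\cap\ker d\subseteq R+dC,\qquad A^+C\cap\ker d\subseteq R+d(A^+C).
\end{equation}
Regard $\bar dy\in\Lambda X$ as an element of $R$. Then $dy-\bar dy$ is a cocycle in $A^+C$, so by \eqref{eq2} there is $c\in A^+C$ with $d(y-c)\in R$. Replacing $y$ by $y-c$, which leaves $R$ unchanged, we may assume that $dY\subseteq R$.

Now let $m_B$ be a formality morphism of $A$. Define a homomorphism of graded algebras $m\colon C\to H(C)$ by
\[
m|_A=i^*\circ m_B,\qquad m(x)=[x],\qquad m(y)=0.
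\]
Then $m(\rho)=[\rho]$ for all $\rho\in R$, and in particular $m(dy)=[dy]=0$. As $md$ also vanishes on $A$ and on $X$, the Leibniz rule gives $md=0$. By \eqref{eq2} it follows that $m(z)=[z]$ for every cocycle $z$. So $m$ is a formality morphism, and $E$ is formal.

Finally, let $\mu\colon M_E\to C$ be a minimal model, and identify the cohomology algebras by $\mu^*$. A Sullivan representative $\hat f\colon A\to M_E$ satisfies $\mu\hat f\simeq i$. For the formality morphism $m_E=m\mu$ we obtain $m_E\hat f\simeq mi=f^*m_B$. Hence $f$ is formal.
\end{proof}

\begin{proof}[\textsc{Proof of Theorem \ref{A}}]
The fibration is TNCZ by Lemma \ref{tncz}, so both parts of Theorem \ref{B} apply.
\end{proof}

\begin{proof}[\textsc{Proof of Corollary \ref{C}}]
The sphere $\s^2$ is formal and elliptic. A derivation $\delta$ of negative degree of $H^*(\s^2)=\qq[x]/(x^2)$ sends $x$ to a scalar, and $0=\delta(x^2)=2\delta(x)x$ forces $\delta=0$. So Theorem \ref{A} applies to the twistor fibration, whose total space is formal.
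\end{proof}

\section{Counterexamples}\label{sec4}

The examples below are taken from \cite[Section 4]{AK12}. The first two show that neither part of Theorem \ref{B} holds without the TNCZ hypothesis, even when the fiber is rationally a sphere. In both, Lemma \ref{euler} detects the failure of formality at once.

\begin{ex}
Let $A=\Lambda(a,b,c)$ with $|a|=3$, $|b|=4$, $|c|=6$, $da=db=0$ and $dc=ab$. An Euler derivation would multiply $a$, $b$, $c$ by $3$, $4$, $7$. It would then multiply the non-zero class $[ac]\in H^9(A)$ by $10$, so $A$ is not formal. Adjoining a generator $z$ with $dz=b$ gives a fibration with fiber a rational $\s^3$. Its total space is formal, because its model is the tensor product of $(\Lambda(a,c+az),0)$ with the contractible algebra $\Lambda(z,b)$.
\end{ex}

\begin{ex}
The algebra $\Lambda(a,b,z)$ with $|a|=|b|=3$, $da=db=0$ and $dz=ab$ models a fibration over the formal space $\s^3\times\s^3$ with fiber a rational $\s^5$. An Euler derivation would multiply $a$, $b$, $z$ by $3$, $3$, $6$, and hence the non-zero class $[az]$ of degree $8$ by $9$. So the total space is not formal.
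\end{ex}

Ellipticity cannot be omitted from Theorem \ref{B}(ii) either. An example of Lupton, presented in \cite[Section 4]{AK12}, has base $\s^3$, fiber $\s^2\vee\s^2\vee\s^2$ and a non-formal total space. At the end of that section Amann and Kapovitch ask for a similar failure of descent, with a formal fiber whose cohomology has no derivations of negative degree. Lemma \ref{tncz} and Theorem \ref{B}(i) show that there is none, as can also be deduced from \cite{MSZ23}.

\begin{thebibliography}{DGMS75}

\bibitem[AK12]{AK12}
M.~Amann and V.~Kapovitch, \emph{On fibrations with formal elliptic fibers}, Adv. Math. \textbf{231} (2012), 2048--2068. Section numbers refer to arXiv:1112.3556.

\bibitem[Bla56]{Bla56}
A.~Blanchard, \emph{Sur les vari\'et\'es analytiques complexes}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{73} (1956), 157--202.

\bibitem[Del80]{Del80}
P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{52} (1980), 137--252.

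\bibitem[DGMS75]{DGMS75}
P.~Deligne, P.~Griffiths, J.~Morgan and D.~Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975), 245--274.

\bibitem[Emp26]{Emp26}
C.~Emprin, \emph{Formality transmission}, arXiv:2610.39767.

\bibitem[EH24]{EH24}
C.~Emprin and G.~Horel, \emph{Weight structures and formality}, arXiv:2406.19142.

\bibitem[FH82]{FH82}
Y.~F\'elix and S.~Halperin, \emph{Formal spaces with finite-dimensional rational homotopy}, Trans. Amer. Math. Soc. \textbf{270} (1982), 575--588.

\bibitem[FHT01]{FHT01}
Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational Homotopy Theory}, Graduate Texts in Mathematics 205, Springer, New York, 2001.

\bibitem[HS79]{HS79}
S.~Halperin and J.~Stasheff, \emph{Obstructions to homotopy equivalences}, Adv. Math. \textbf{32} (1979), 233--279.

\bibitem[Lup98]{Lup98}
G.~Lupton, \emph{Variations on a conjecture of Halperin}, in: Homotopy and Geometry (Warsaw, 1997), Banach Center Publ. \textbf{45} (1998), 115--135; arXiv:math/0010124.

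\bibitem[Man15]{Man15}
M.~Manetti, \emph{On some formality criteria for DG-Lie algebras}, J. Algebra \textbf{438} (2015), 90--118; arXiv:1310.3048.

\bibitem[MR26]{MR26}
M.~Manetti and G.~Rossetti, \emph{Some examples of DG-Lie formality transfer}, arXiv:2601.19698.

\bibitem[Mei82]{Mei82}
W.~Meier, \emph{Rational universal fibrations and flag manifolds}, Math. Ann. \textbf{258} (1982), 329--340.

\bibitem[MSZ23]{MSZ23}
A.~Milivojevi\'c, J.~Stelzig and L.~Zoller, \emph{Formality is preserved under domination}, arXiv:2306.12364.

\bibitem[Sal82]{Sal82}
S.~Salamon, \emph{Quaternionic K\"ahler manifolds}, Invent. Math. \textbf{67} (1982), 143--171.

\bibitem[Sah17]{Sah17}
B.~Saleh, \emph{Noncommutative formality implies commutative and Lie formality}, Algebr. Geom. Topol. \textbf{17} (2017), 2523--2542.

\bibitem[Sul77]{Sul77}
D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 269--331.

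\bibitem[Tho81]{Tho81}
J.-C.~Thomas, \emph{Rational homotopy of Serre fibrations}, Ann. Inst. Fourier (Grenoble) \textbf{31} (1981), no.~3, 71--90.

\end{thebibliography}

\end{document}
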